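\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\no}{\notag}
\newcommand{\lb}{\label}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Constants in Payne's Inequalities]{Optimal Constants in Payne's
Inequalities for Clamped Plates on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a bounded, open, convex set $\Omega\subset\bbR^n$, let $\lambda(\Omega)$,
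$\Gamma(\Omega)$, and $\Lambda(\Omega)$ be the lowest eigenvalues of the fixed
membrane, the vibrating clamped plate, and the buckling problem. Classical
inequalities of Payne state that $\Gamma\leq(16/3)\lambda^2$ and
$\Lambda\leq4\lambda$. We find the optimal constant in the first of these, in
every dimension, by proving
$$
\Gamma(\Omega)\leq\Gamma_*\,\lambda(\Omega)^2
-\frac{(n-1)^2}{320}\,\frac{\lambda(\Omega)}{\diam(\Omega)^2},
\qquad \Gamma_*=5.1387\ldots,
$$
where $\Gamma_*$ is the lowest eigenvalue of a clamped beam of length $\pi$.

For the buckling problem we prove $\Lambda\leq\Lambda_*\lambda$, with the optimal
constant $\Lambda_*=3.7570\ldots$ of the infinite slab, for all convex sets in
sufficiently high dimensions and for convex cylinders in every dimension. For
bounded sets in low dimensions, including the plane, the optimal buckling constant
remains undetermined.

The proofs use a trial function built from the Dirichlet ground state $\phi$ and
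the angle $\arctan(|\nabla\phi|/(\lambda^{1/2}\phi))$. Log-concavity of $\phi$
reduces the required estimate to three inequalities in one variable.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction} \lb{s1}

Three classical quantities are attached to a nonempty open set
$\Omega\subset\bbR^n$, namely,
\begin{equation} \lb{1.1}
\lambda(\Omega):=\inf_f\frac{\|\nabla f\|^2}{\|f\|^2},\qquad
\Gamma(\Omega):=\inf_f\frac{\|\Delta f\|^2}{\|f\|^2},\qquad
\Lambda(\Omega):=\inf_f\frac{\|\Delta f\|^2}{\|\nabla f\|^2},
\end{equation}
where $f$ ranges over $C_0^\infty(\Omega)\backslash\{0\}$ and the norms are those
of $L^2(\Omega)$. For bounded $\Omega$ these are the lowest eigenvalues of the
Dirichlet Laplacian, of the clamped plate, and of the buckling problem. The last
one is also the smallest positive eigenvalue of the Krein--von Neumann extension
of the minimal Laplacian (cf.\ \cite{AGMST10}).

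One always has $\Gamma\geq\lambda^2$ and $\Lambda\geq\lambda$. For convex $\Omega$,
Payne \cite{Pa55}, \cite{Pa60} obtained the reverse estimates
\begin{equation} \lb{1.2}
\Gamma(\Omega)\leq\tfrac{16}{3}\,\lambda(\Omega)^2,\qquad
\Lambda(\Omega)\leq4\,\lambda(\Omega),
\end{equation}
by using the square of the Dirichlet ground state as a trial function. The
constant $16/3$ is too large even for an interval. The constant $4$ is exact for
an interval, and was long believed to be optimal in all dimensions (see, e.g.,
\cite[Remark~8.13\,$(iv)$]{AGMST13}). Acampora, Cristoforoni, Nitsch, and
Trombetti \cite{ACNT25}, \cite{ACNT26} recently showed that the infinite slab, on
which this belief rested, has a strictly smaller ratio $\Lambda/\lambda$. Our
subject is the determination of the optimal constants in \eqref{1.2}.

Define $x_0,x_2\in(\pi/2,\pi)$ and $x_1>0$ by
\begin{equation} \lb{1.3}
\tan x_0+\tanh x_0=0,\qquad x_1\tanh x_1=1,\qquad x_2\tan x_2=-1,
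\end{equation}
so that $x_0=2.36502\ldots$, $x_1=1.19967\ldots$, $x_2=2.79838\ldots$, and put
\begin{equation} \lb{1.4}
\Gamma_*:=(2x_0/\pi)^4=5.1387\ldots,\qquad
\Lambda_*:=4\big(x_1^2+x_2^2\big)/\pi^2=3.7570\ldots .
\end{equation}
These are the values of $\Gamma/\lambda^2$ and $\Lambda/\lambda$ for a slab.

Section \ref{s2} collects the known results we need and introduces the
one-dimensional profiles belonging to \eqref{1.4}. In Section \ref{s3} we
transplant these profiles to an arbitrary convex set. The principal results are
proved in Section \ref{s4}. The first is the bound
\begin{equation} \lb{1.5}
\Gamma(\Omega)\leq\Gamma_*\,\lambda(\Omega)^2
-\frac{(n-1)^2}{320}\,\frac{\lambda(\Omega)}{\diam(\Omega)^2}
\end{equation}
for all bounded, open, convex $\Omega\subset\bbR^n$, $n\in\bbN$. The second is
\begin{equation} \lb{1.6}
\Lambda(\Omega)\leq\Lambda_*\,\lambda(\Omega)
\end{equation}
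for all open, convex $\Omega\subset\bbR^n$ once $n$ exceeds an absolute constant,
and for convex cylinders in every dimension. Section \ref{s5} shows that neither
$\Gamma_*$ nor $\Lambda_*$ can be lowered, and Appendix \ref{sA} verifies the
inequalities in one variable on which everything rests.

Thus the problem is solved completely for the vibrating plate. For buckling our
solution is partial: we do not prove \eqref{1.6} for bounded sets in low
dimensions. Remarks \ref{r4.4} and \ref{r4.5} discuss this and compare our results
with the literature.

The difficulty in reaching the slab constants is that \emph{every} sequence of
convex sets collapsing in just one direction is nearly extremal. On such sets the
ground state $\phi$ is a cosine across the thin direction, multiplied by an
amplitude which varies along the set. A trial function of the form $f(\phi)$
cannot have the correct profile at all amplitudes simultaneously. We therefore
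normalize $\lambda(\Omega)=1$, write
\begin{equation} \lb{1.7}
\phi=M\cos\theta,\qquad |\nabla\phi|=M\sin\theta,
\end{equation}
and use $M^{3/2}Y(\theta)$, with $Y$ the exact one-dimensional profile. Although
this function contains $\nabla\phi$, its Laplacian contains no third derivatives
of $\phi$, and convexity controls the second derivatives.

Finally, a word on notation. The Sobolev spaces $W_0^{k,2}(\Omega)$ have their
usual meaning, functions are allowed to be complex-valued, and $B_r$ is the open
ball of radius $r$ centered at the origin. For a real symmetric matrix $V$ we
write $V(\xi,\eta):=\xi\cdot V\eta$, and $|V|$ and $\|V\|$ denote its
Hilbert--Schmidt and operator norms. Integrals without further specification are
taken over $\Omega$ with respect to Lebesgue measure, and $d\sigma$ is surface
measure.

\section{Basic Facts on Convex Sets and on the One-Dimensional Profiles} \lb{s2}

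The three quantities in \eqref{1.1} do not increase when $\Omega$ is enlarged.
Under $\Omega\mapsto t\Omega$, $t>0$, $\lambda$ and $\Lambda$ are multiplied by
$t^{-2}$, and $\Gamma$ by $t^{-4}$. If $\Omega$ is bounded, open, convex, and
contains the origin, there are convex domains $\Omega_j$ with $C^\infty$ boundary
such that $(1-j^{-1})\Omega\subset\Omega_j\subset\Omega$, $j \geq 2$. Hence
$\lambda(\Omega_j)\to\lambda(\Omega)$. An unbounded convex set is exhausted by its
intersections with balls. Consequently, \emph{it suffices to prove the upper
bounds of this paper for bounded, smooth, convex sets with $\lambda(\Omega)=1$}.

We shall use the following three results.

\begin{theorem}[Brascamp and Lieb {\cite[Theorem~6.1]{BL76}}] \lb{t2.1}
The positive Dirichlet ground state of a bounded, open, convex set is
log-concave.
\end{theorem}

\begin{theorem}[Ball \cite{Ba93}] \lb{t2.2}
Let $n\geq2$, and let $g_t$ be the centered Gaussian probability density on
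$\bbR^n$ with covariance $t^2I$. Then $\int_{\partial C}g_t\,d\sigma\leq4n^{1/4}/t$
for every convex body $C\subset\bbR^n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2 and Sect.~2.1]{ACNT26}}, rescaled] \lb{t2.3}
If $n\geq2$, then $\Lambda\big((-\pi/2,\pi/2)\times\bbR^{n-1}\big)=\Lambda_*$.
\end{theorem}

We also recall the classical fact that $\Gamma((-\pi/2,\pi/2))=\Gamma_*$.

The two problems can be treated together by allowing two choices of parameters.

\begin{hypothesis} \lb{h2.4}
The numbers $\kappa,p$ are given by one of the following alternatives:\\
{\rm (P)} $\kappa=p=2x_0/\pi$ $($vibrating plate$)$.\\
{\rm (B)} $\kappa=2x_2/\pi$, $p=2x_1/\pi$ $($buckling$)$.\\
In addition, $\gamma:=(\kappa^2+p^2)/2$ and $s:=(\kappa^2-p^2)/2$.
\end{hypothesis}

In case (P) one has $s=0$ and $\gamma^2=\Gamma_*$, while in case (B) one has
$2\gamma=\Lambda_*$. In both cases $0<p\leq\kappa$, $3/2<\kappa<2$, and
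\begin{equation} \lb{2.1}
\kappa\tan(\kappa\pi/2)+p\tanh(p\pi/2)=0.
\end{equation}
Let $A,B>0$ be determined by $A+B=1$ and
$A\cos(\kappa\pi/2)+B\cosh(p\pi/2)=0$, and introduce
\begin{align}
Y(\theta)&:=A\cos\kappa\theta+B\cosh p\theta, \lb{2.2}\\
Z(\theta)&:=Y''(\theta)+sY(\theta)=\gamma(-A\cos\kappa\theta+B\cosh p\theta),
\lb{2.3}\\
\Phi(\theta)&:=2\gamma AB\,(\kappa\sin\kappa\theta\cosh p\theta
+p\cos\kappa\theta\sinh p\theta). \lb{2.4}
\end{align}
Then \eqref{2.1} and differentiation give
\begin{align}
&Y(0)=1,\qquad Y(\pi/2)=Y'(\pi/2)=0,\qquad \Phi(0)=\Phi(\pi/2)=0, \lb{2.5}\\
&\Phi'=4\gamma^2AB\cos\kappa\theta\cosh p\theta=\gamma^2Y^2-Z^2. \lb{2.6}
\end{align}
For $0<\theta<\pi/2$ we abbreviate
\begin{equation} \lb{2.7}
\tau:=\tan\theta,\quad T:=\tau^2,\quad S:=1+T,\quad
q:=-\frac{Y'}{\tau Y},\quad \psi:=\frac{\Phi}{\tau Y^2},
\end{equation}
as well as
\begin{align}
\begin{split} \lb{2.8}
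\rho_0&:=Z/Y,\hspace*{2.35cm} \rho_1:=s-q+\big(\tfrac94-q\big)T,\\
\rho_2&:=s-\tfrac32+\tfrac34T,\qquad\quad \rho_3:=s-\tfrac32+\tfrac12qT,
\end{split}
\end{align}
and
\begin{equation} \lb{2.9}
\beta:=\gamma^2+(2T-1)\psi-\tfrac1{20}TS.
\end{equation}

\begin{lemma} \lb{l2.5}
Assume Hypothesis \ref{h2.4}. On $(0,\pi/2)$ one has $Y>0$, $6/5\leq q\leq2$, and
\begin{equation} \lb{2.10}
\rho_1^2\leq\beta,\qquad \rho_2^2\leq\beta,\qquad 2\rho_3^2\leq\rho_0^2+\beta.
\end{equation}
\end{lemma}

The proof is elementary and is given in Appendix \ref{sA}.

\section{Preliminaries on a Trial Function Built from the Ground State} \lb{s3}

In this section we construct the trial function and derive the estimates it
satisfies.

\begin{hypothesis} \lb{h3.1}
In addition to Hypothesis \ref{h2.4}, suppose that $\Omega\subset\bbR^n$ is
bounded, open, and convex, has a $C^\infty$ boundary, and satisfies
$\lambda(\Omega)=1$. Let $\phi>0$ be its Dirichlet ground state, $\|\phi\|=1$.
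\end{hypothesis}

Then $\phi\in C^\infty(\ol\Omega)$, and $\nabla\phi\neq0$ on $\partial\Omega$ by
Hopf's lemma. Thus $M:=(\phi^2+|\nabla\phi|^2)^{1/2}$ is smooth and positive on
$\ol\Omega$, and \eqref{1.7} defines $\theta:\ol\Omega\to[0,\pi/2]$, with
$\cos\theta$ smooth. From now on the functions \eqref{2.2}--\eqref{2.9} are
evaluated at $\theta(x)$, and a prime still denotes differentiation in $\theta$.
We set
\begin{equation} \lb{3.1}
u:=M^{3/2}\,Y(\theta),\qquad
F:=-M^2\,\frac{\Phi(\theta)}{\sin\theta}\,\nabla\phi.
\end{equation}
Both $Y$ and $\Phi/\sin$ are even and real analytic on $(-\pi,\pi)$, hence smooth
functions of $\cos\theta\in[0,1]$. So $u$ and $F$ are smooth on $\ol\Omega$. By
\eqref{2.5}, $u=O(\phi^2)$, and $F=0$ on $\partial\Omega$. In particular,
$u\in W_0^{2,2}(\Omega)$.

Next, put $\xi:=-\nabla\ln\phi$ and let $H$ be the Hessian of $-\ln\phi$. Then
$|\xi|=\tau$, and the equation $-\Delta\phi=\phi$ becomes $\tr H=1+|\xi|^2=S$. By
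Theorem \ref{t2.1}, the matrices
\begin{equation} \lb{3.2}
K:=H/S,\qquad V:=S\,I-H=S(I-K)
\end{equation}
satisfy
\begin{equation} \lb{3.3}
0\leq K\leq I,\qquad \tr K=1,\qquad 0\leq V\leq S\,I.
\end{equation}
Since $\phi$ is real analytic and nonconstant in $\Omega$, one has $\xi\neq0$
almost everywhere. All pointwise formulas below are understood on that set, where
we define
\begin{equation} \lb{3.4}
\omega:=\xi/|\xi|,\qquad a:=K(\omega,\omega),\qquad b:=|K\omega|^2,\qquad
c:=|K|^2.
\end{equation}
For an interval, $a=b=c=1$. The deviation from this situation will be measured by
\begin{equation} \lb{3.5}
\cR:=\int u^2\,V(\xi,\xi)=\int u^2\,TS\,(1-a)\in[0,\infty).
\end{equation}

\begin{lemma} \lb{l3.2}
Assume Hypothesis \ref{h3.1}. Then the numbers
\begin{equation} \lb{3.6}
w_0:=b,\quad w_1:=c-b,\quad w_2:=1-2a+2b-c,\quad w_3:=2(a-b)
\end{equation}
are nonnegative with sum $1$, and
\begin{align}
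\nabla u&=-u\,L\xi,\qquad L:=\tfrac32I+\big(q-\tfrac32\big)K, \lb{3.7}\\
(\Delta+s)u&=u\sum_{j=0}^3w_j\rho_j, \lb{3.8}\\
\dv F&=u^2\big[a\big(\gamma^2-\rho_0^2\big)+(1-a)(1-2T)\psi\big]. \lb{3.9}
\end{align}
\end{lemma}
\begin{proof}
That $w_0,w_1,w_3\geq0$ follows from $b\leq\|K\|^2\leq c$ and $K^2\leq K$. If $K'$
is the compression of $K$ to $\omega^\perp$ and $k:=K\omega-a\omega$, then
$b=a^2+|k|^2$ and $c=a^2+2|k|^2+|K'|^2$. Hence
\begin{equation}
w_2=(1-a)^2-|K'|^2=(\tr K')^2-|K'|^2\geq0,
\end{equation}
because $K'\geq0$. The sum of the $w_j$ is $1$ by inspection.

From $\nabla T=2H\xi$, $dT/d\theta=2\tau S$, and $M=\phi S^{1/2}$ one obtains
\begin{equation} \lb{3.11}
\nabla\theta=K\omega,\qquad \nabla\ln M=-(I-K)\xi,
\end{equation}
and \eqref{3.7} follows. Since $\Delta\xi=\nabla\dv\xi=\nabla T$,
\begin{equation}
\Delta T=2|H|^2+2\xi\cdot\nabla T=2S^2c+4STa,\qquad |\nabla T|^2=4TS^2b.
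\end{equation}
As $K\xi=\nabla T/(2S)$, this yields $\dv(K\xi)=Sc+2T(a-b)$. With $h:=q-\frac32$,
\begin{align}
\frac{\Delta u}{u}&=-\dv(L\xi)+|L\xi|^2 \no\\
&=-\tfrac32S-h\big[Sc+2T(a-b)\big]-\tau q'b+T\big(\tfrac94+3ha+h^2b\big) \no\\
&=\tfrac34T-\tfrac32+hT\,a+\big(h^2T+2hT-\tau q'\big)\,b-hS\,c. \lb{3.13}
\end{align}
For fixed $\theta$ the last expression is affine in $(a,b,c)$, and
\begin{equation} \lb{3.14}
(a,b,c)=w_0(1,1,1)+w_1(0,0,1)+w_2(0,0,0)+w_3\big(\tfrac12,0,0\big).
\end{equation}
Its value at $(1,1,1)$ is $q^2T-qS-\tau q'=(q\tau)^2-(q\tau)'=Y''/Y=\rho_0-s$.
Its values at the other three points are $\rho_1-s$, $\rho_2-s$, and $\rho_3-s$.
This proves \eqref{3.8}.

Finally, $F=M^3\Phi(\theta)\,\omega$ and $\dv\omega=(1-a)S/\tau$. Thus, by
\eqref{3.11},
\begin{equation}
\dv F=M^3\big[a\Phi'+(1-a)\Phi\,(S/\tau-3\tau)\big],
\end{equation}
which is \eqref{3.9} in view of \eqref{2.6} and \eqref{2.7}.
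\end{proof}

\begin{theorem} \lb{t3.3}
Assume Hypothesis \ref{h3.1}. Then
\begin{equation} \lb{3.16}
\|(\Delta+s)u\|^2\leq\gamma^2\|u\|^2-\tfrac1{20}\cR.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{3.14}, $a=w_0+w_3/2$ and $1-a=w_1+w_2+w_3/2$. Convexity of the square,
\eqref{3.8}, and Lemma \ref{l2.5} imply
\begin{equation}
|(\Delta+s)u|^2\leq u^2\sum_{j=0}^3w_j\rho_j^2
\leq u^2\big[a\rho_0^2+(1-a)\beta\big].
\end{equation}
By \eqref{2.9} and \eqref{3.9}, the right-hand side equals
\begin{equation}
\gamma^2u^2-\dv F-\tfrac1{20}u^2\,TS\,(1-a).
\end{equation}
It remains to integrate and to recall that $F$ vanishes on $\partial\Omega$.
\end{proof}

The next two lemmas bound $\cR$ from below.

\begin{lemma} \lb{l3.4}
Assume Hypothesis \ref{h3.1}. For every constant real symmetric matrix $P$,
\begin{equation} \lb{3.19}
\int u^2\tr(VP)\leq4\,\cR^{1/2}\bigg(\int u^2\,V(Px,Px)\bigg)^{1/2}.
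\end{equation}
\end{lemma}
\begin{proof}
The rows of $V=(\tr H)I-H$ are divergence-free, since $H$ is a Hessian. Moreover,
$u^2V$ is smooth on $\ol\Omega$ and vanishes on $\partial\Omega$, as
$u=O(\phi^2)$. Integrating $\dv(u^2VPx)$ gives
\begin{equation}
\int u^2\tr(VP)=-2\int u\,V(\nabla u,Px)=2\int u^2\,V(L\xi,Px).
\end{equ ation}
The matrix $L$ commutes with $V$, and $0\leq L\leq2I$ by Lemma \ref{l2.5}. Hence
$V(L\xi,L\xi)\leq4V(\xi,\xi)$, and \eqref{3.19} follows from the Cauchy--Schwarz
inequality for the nonnegative form $V$.
\end{proof}

\begin{lemma} \lb{l3.5}
Assume Hypothesis \ref{h3.1}, and let $r$ be the inradius of $\Omega$. Then
\begin{equation} \lb{3.21}
\cR\geq\frac{(n-1)^2}{16\diam(\Omega)^2}\,\|u\|^2.
\end{equation}
If $n\geq2$, there is a unit vector $e\in\bbR^n$ such that
\begin{equation} \lb{3.22}
\|\partial_eu\|^2\leq\frac{256r^2+1}{n-1}\,\cR.
\end{equation}
\end{lemma}
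\begin{proof}
Translate $\Omega$ so that $B_r\subset\Omega$, and set $J:=\int Su^2\geq\|u\|^2$.
Since $\tr V=(n-1)S$, the choice $P=I$ in \eqref{3.19} gives
$(n-1)J\leq4\diam(\Omega)(\cR J)^{1/2}$. This proves \eqref{3.21}.

As $B_r$ is a largest ball in $\Omega$, the origin lies in the convex hull of the
outer unit normals at the points of contact. Thus there are unit vectors $\nu_i$
and numbers $c_i>0$ with $\sum_ic_i=1$, $\sum_ic_i\nu_i=0$, and $\nu_i\cdot x<r$ on
$\Omega$. The matrix $Q:=\sum_ic_i\,\nu_i\otimes\nu_i$ is nonnegative, has trace
$1$, and satisfies
\begin{equation} \lb{3.23}
|Qx|=\Big|\sum_ic_i(r-\nu_i\cdot x)\nu_i\Big|\leq\sum_ic_i(r-\nu_i\cdot x)=r,
\qquad x\in\Omega.
\end{equation}
We distinguish two cases.

$(i)$ $\|Q\|\leq1/2$. Then $\tr(VQ)=S(1-\tr(KQ))\geq S/2$, and \eqref{3.19} with
$P=Q$ gives $J/2\leq4r(\cR J)^{1/2}$. By \eqref{3.7},
\begin{equation}
\|\nabla u\|^2\leq4\int Tu^2\leq4J\leq256r^2\cR,
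\end{equation}
so one of the coordinate directions satisfies \eqref{3.22}.

$(ii)$ $Q$ has a unit eigenvector $e_0$ with eigenvalue larger than $1/2$. Then
$|e_0\cdot x|\leq2r$ on $\Omega$ by \eqref{3.23}, and \eqref{3.19} with
$P=e_0\otimes e_0$ gives
\begin{equation} \lb{3.25}
J_0:=\int u^2\,V(e_0,e_0)\leq64r^2\cR.
\end{equation}
Let the subscript $\perp$ denote components orthogonal to $e_0$, and put
$\eta:=L\xi=-\nabla u/u$. Since $V(e_0,e_0)=\dv_\perp\xi_\perp$, integration by
parts shows $J_0=2\int u^2\,\eta_\perp\cdot\xi_\perp$. Now
\begin{equation}
\xi=\frac{\eta}{q}+\varepsilon,\qquad
\varepsilon:=\frac{q-\frac32}{q}\,(I-K)\xi,\qquad
|\varepsilon|^2\leq\tfrac1{16}V(\xi,\xi),
\end{equation}
where we used $6/5\leq q\leq2$ and $(I-K)^2\leq V$. Therefore
\begin{equation}
\eta_\perp\cdot\xi_\perp\geq\tfrac12|\eta_\perp|^2-|\eta_\perp||\varepsilon|
\geq\tfrac14|\eta_\perp|^2-|\varepsilon|^2,
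\end{equation}
and so $J_0\geq\frac12\|\nabla_\perp u\|^2-\frac18\cR$. Together with \eqref{3.25}
this yields $\|\nabla_\perp u\|^2\leq\big(128r^2+\frac14\big)\cR$. Hence one of the
vectors in an orthonormal basis of $e_0^\perp$ satisfies \eqref{3.22}.
\end{proof}

\section{Sharp Upper Bounds for the Clamped Plate and Buckling Eigenvalues}
\lb{s4}

We begin with the vibrating plate.

\begin{theorem} \lb{t4.1}
Let $n\in\bbN$, and let $\emptyset\neq\Omega\subset\bbR^n$ be bounded, open, and
convex. Then
\begin{equation} \lb{4.1}
\Gamma(\Omega)\leq\Gamma_*\,\lambda(\Omega)^2
-\frac{(n-1)^2}{320}\,\frac{\lambda(\Omega)}{\diam(\Omega)^2}.
\end{equation}
In particular, $\Gamma(\Omega)<\Gamma_*\lambda(\Omega)^2$ if $n\geq2$.
\end{theorem}
\begin{proof}
By the reduction in Section \ref{s2} we may assume Hypothesis \ref{h3.1}, and we
choose case (P). Then $s=0$, $\gamma^2=\Gamma_*$, and \eqref{3.16} and
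\eqref{3.21} give
\begin{equation}
\Gamma(\Omega)\leq\frac{\|\Delta u\|^2}{\|u\|^2}
\leq\Gamma_*-\frac{(n-1)^2}{320\diam(\Omega)^2}.
\end{equation}
This is \eqref{4.1} for $\lambda(\Omega)=1$.
\end{proof}

For buckling, \eqref{3.22} is effective only if the inradius is small compared to
$n^{1/2}$. The opposite situation is far from extremal and is handled by
smoothing the ground state.

\begin{lemma} \lb{l4.2}
There is an absolute constant $n_1\geq2$ with the following property. If
$n\geq n_1$ and $\Omega$ is as in Hypothesis \ref{h3.1}, with inradius $r$
satisfying $r^2\geq n/13000$, then $\Lambda(\Omega)\leq2$.
\end{lemma}
\begin{proof}
Assume $B_r\subset\Omega$, so that $x\cdot\nu\geq r$ for the outer unit normal
$\nu$. Rellich's identity \cite{Re40},
$\int_{\partial\Omega}|\nabla\phi|^2\,x\cdot\nu\,d\sigma=2$, gives
\begin{equation} \lb{4.3}
\int_{\partial\Omega}|\nabla\phi|^2\,d\sigma\leq2/r.
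\end{equation}
Extend $\phi$ by zero. Then $(\Delta+1)\phi=\mu$ in $\bbR^n$, where $\mu$ is the
positive measure $|\nabla\phi|\,d\sigma$ on $\partial\Omega$. In this proof, norms
are those of $L^2(\bbR^n)$.

Put $t:=1/2300$ and $\varrho:=2tn^{1/2}$, so that $\varrho\leq r/10$. Let $k$ equal
$g_t$ on $B_\varrho$ and $0$ elsewhere, and set $v:=\phi*k$. Chebyshev's inequality
shows $\int_{\bbR^n}(g_t-k)\leq1/4$. Jensen's inequality in Fourier space and
$\|\nabla\phi\|=1$ show $\|\phi*g_t\|\geq e^{-t^2/2}$. Hence $\|v\|\geq0.7$.

Moreover, $(\Delta+1)v=\mu*k$ and $0\leq\mu*k\leq\mu*g_t$. By Schur's test,
\eqref{4.3}, and Theorem \ref{t2.2} applied to translates of $\ol\Omega$,
\begin{align}
\|\mu*k\|^2&\leq\int_{\partial\Omega}\int_{\partial\Omega}g_{\sqrt2t}(x-y)\,
|\nabla\phi(x)|\,|\nabla\phi(y)|\,d\sigma(x)\,d\sigma(y) \no\\
&\leq\frac2r\cdot\frac{4n^{1/4}}{\sqrt2\,t}\leq Cn^{-1/4},
\end{align}
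with an absolute constant $C$. Thus $\|(\Delta+1)v\|\leq0.1\|v\|$ for $n\geq n_1$,
and consequently $\|\Delta v\|^2\leq1.21\|v\|^2$ and
$\|\nabla v\|^2\geq0.9\|v\|^2$. The function $v\in W^{2,2}(\bbR^n)$ is supported in
$\ol\Omega+\ol{B_{r/10}}\subset1.1\,\ol\Omega$, so it belongs to
$W_0^{2,2}(1.2\,\Omega)$. Therefore
\begin{equation}
\Lambda(\Omega)=1.44\,\Lambda(1.2\,\Omega)\leq1.44\cdot1.21/0.9<2. \qedhere
\end{equation}
\end{proof}

\begin{theorem} \lb{t4.3}
There is an absolute constant $n_0$ such that the following holds. Let $n\geq2$,
and let $\emptyset\neq\Omega\subset\bbR^n$ be open and convex. Then
\begin{equation} \lb{4.6}
\Lambda(\Omega)\leq\Lambda_*\,\lambda(\Omega)
\end{equation}
in each of the following two cases:\\[1mm]
$(i)$ $n\geq n_0$.\\[1mm]
$(ii)$ $\Omega=\Omega'\times\bbR$ with $\Omega'\subset\bbR^{n-1}$.\\[1mm]
Without either assumption, one has
\begin{equation} \lb{4.7}
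\Lambda(\Omega)\leq\big(\Lambda_*+2.34/n\big)\lambda(\Omega).
\end{equation}
\end{theorem}
\begin{proof}
Assume Hypothesis \ref{h3.1} in case (B), so that $2\gamma=\Lambda_*$,
$s=\gamma-p^2$, and $4p^2<2.34$. Completing the square and using \eqref{3.16}, one
finds
\begin{align}
\begin{split} \lb{4.8}
&\big\|\big(\Delta-p^2\big)u\big\|^2-\Lambda_*\big(\|\nabla u\|^2+p^2\|u\|^2\big)\\
&\quad=\|(\Delta+s)u\|^2-\gamma^2\|u\|^2\leq-\tfrac1{20}\cR.
\end{split}
\end{align}
For a unit vector $e$, let $v:=e^{ip\,e\cdot x}u\in W_0^{2,2}(\Omega)$. Since $u$
is real-valued,
\begin{equation}
\|\nabla v\|^2=\|\nabla u\|^2+p^2\|u\|^2,\qquad
\|\Delta v\|^2=\big\|\big(\Delta-p^2\big)u\big\|^2+4p^2\|\partial_eu\|^2,
\end{equation}
and hence
\begin{equation} \lb{4.10}
\|\Delta v\|^2-\Lambda_*\|\nabla v\|^2\leq2.34\,\|\partial_eu\|^2-\tfrac1{20}\cR.
\end{equation}
Choosing $e$ with $\|\partial_eu\|^2\leq\|\nabla u\|^2/n\leq\|\nabla v\|^2/n$ proves
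\eqref{4.7}.

To prove $(i)$, let $r$ be the inradius of $\Omega$. If
$47\big(256r^2+1\big)\leq n-1$, choose $e$ as in \eqref{3.22}. Then the right-hand
side of \eqref{4.10} is nonpositive, and \eqref{4.6} follows. Otherwise
$r^2\geq n/13000$ once $n$ is large, and Lemma \ref{l4.2} gives
$\Lambda(\Omega)\leq2<\Lambda_*$.

For $(ii)$, note that $\lambda(\Omega'\times\bbR)=\lambda(\Omega')$. We may
therefore assume that $\Omega'$ satisfies Hypothesis \ref{h3.1}, and construct $u$
on $\Omega'$. Fix $0\neq\chi\in C_0^\infty(\bbR)$. As $\ell\to\infty$, the buckling
quotient of $u(x')e^{ipx_n}\chi(x_n/\ell)$ converges to
\begin{equation}
\big\|\big(\Delta-p^2\big)u\big\|^2\big/\big(\|\nabla u\|^2+p^2\|u\|^2\big),
\end{equation}
which is at most $\Lambda_*$ by \eqref{4.8}.
\end{proof}

\begin{remark} \lb{r4.4}
We expect \eqref{4.6} to hold for all convex sets in every dimension $n\geq2$, but
have not proved this. The value of $n_0$ that our argument produces is very large,
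and we have made no effort to reduce it. For $2\leq n<n_0$, \eqref{4.7},
\eqref{1.2}, and Example \ref{e5.1} only place the optimal constant between
$\Lambda_*$ and $\min\{4,\Lambda_*+2.34/n\}$. The obstacle is the term
$\|\partial_eu\|^2$ in \eqref{4.10}. It arises because nearly optimal functions for
the slab oscillate along the slab, and it has no counterpart for the vibrating
plate. \hfill $\diamond$
\end{remark}

\begin{remark} \lb{r4.5}
$(i)$ Payne's trial function $\phi^2=M^2\cos^2\theta$ has the same general form as
\eqref{3.1}. His inequalities were extended to manifolds of nonnegative Ricci
curvature in \cite{CCWX12}. The non-optimality of the constant $4$ is due to
\cite{ACNT25}. The value of $\Lambda$ for the slab, the profile $Y$ in case (B),
and the multiplication by a plane wave in the proof of Theorem \ref{t4.3} are
taken from \cite{ACNT25}, \cite{ACNT26}. We are not aware of an earlier
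determination of either optimal constant in any dimension $n\geq2$. A related
result, identifying slabs as extremal for a ratio of two nonlinear second-order
eigenvalues of convex sets, is due to Della Pietra \cite{DP26}. For lower bounds on
buckling eigenvalues in terms of Dirichlet eigenvalues, see \cite{Pa55},
\cite{LP26}.\\[1mm]
$(ii)$ Several of our tools are classical. The quantity $M^2$ is the $P$-function
of Payne and Stakgold \cite{PS73}, and angle variables akin to $\theta$ appear in
gradient estimates such as that of Zhong and Yang \cite{ZY84}. The divergence-free
matrix $V$ is the first Newton tensor of the Hessian (cf.\ Reilly \cite{Re73}).
The use of contact normals in Lemma \ref{l3.5} is in the spirit of Steinhagen
\cite{St22} and John \cite{Jo48}. What appears to be new is the use of $M$ and
$\theta$ as amplitude and phase of a fourth-order trial function, together with
the decomposition \eqref{3.8}. \hfill $\diamond$
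\end{remark}

\section{Illustrations} \lb{s5}

The first example shows that the constants in Theorems \ref{t4.1} and \ref{t4.3}
are optimal.

\begin{example} \lb{e5.1}
Let $n\geq2$ and $\Omega_\ell:=(-\pi/2,\pi/2)\times(0,\ell)^{n-1}$. Then
\begin{equation} \lb{5.1}
\lambda(\Omega_\ell)=1+(n-1)\pi^2\ell^{-2},\qquad
\Gamma(\Omega_\ell)\geq\Gamma_*,\qquad \Lambda(\Omega_\ell)\geq\Lambda_*.
\end{equation}
\end{example}

Indeed, for $f\in C_0^\infty(\Omega_\ell)$ Plancherel's theorem and the clamped
beam inequality give $\|\Delta f\|^2\geq\|\partial_1^2f\|^2\geq\Gamma_*\|f\|^2$.
The last inequality in \eqref{5.1} follows from Theorem \ref{t2.3} and domain
monotonicity. Letting $\ell\to\infty$ and using the results of Section \ref{s4},
one obtains
\begin{equation}
\sup_\Omega\frac{\Gamma(\Omega)}{\lambda(\Omega)^2}=\Gamma_*,\quad n\in\bbN,
\qquad
\sup_\Omega\frac{\Lambda(\Omega)}{\lambda(\Omega)}=\Lambda_*,\quad n\geq n_0,
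\end{equation}
the suprema being taken over all bounded, open, convex subsets of $\bbR^n$. The
first supremum is attained only if $n=1$. Furthermore, \eqref{5.1} implies
$\Gamma_*\lambda(\Omega_\ell)^2-\Gamma(\Omega_\ell)=O\big(\ell^{-2}\big)$, so the
power of the diameter in \eqref{4.1} cannot be improved.

The second example shows that the construction in Section \ref{s3} loses nothing
in one dimension.

\begin{example} \lb{e5.2}
Let $\Omega=(-\pi/2,\pi/2)$. Then $\phi=M\cos x$ with constant $M$, and
$\theta=|x|$, $K=1$, $\cR=0$. Thus $u=M^{3/2}Y(x)$, and \eqref{3.16} is an
equality by \eqref{2.5} and \eqref{2.6}. In case {\rm (P)}, $u$ is the fundamental
mode of the clamped beam.
\end{example}

\appendix
\section{Three Inequalities in One Variable} \lb{sA}

Here we prove Lemma \ref{l2.5}. Set
\begin{align}
\begin{split}
m_0&:=-Y''(0)=A\kappa^2-Bp^2,\qquad m_1:=Y''(\pi/2)=2\gamma B\cosh(p\pi/2),\\
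\psi_0&:=\Phi'(0)=\gamma^2-(m_0-s)^2.
\end{split}
\end{align}
Apart from $0<p\leq\kappa$ and $3/2<\kappa<2$, the only numerical information used
is the following table. It is computed from \eqref{1.3}, with each nonzero entry
truncated after three decimals.
\begin{equation} \lb{A.2}
\begin{array}{c|cccccc}
 & s & \gamma^2 & A & m_0 & m_1 & \psi_0\\ \hline
\text{(P)} & 0 & 5.138 & 0.882 & 1.735 & 2.854 & 2.127\\
\text{(B)} & 1.295 & 3.528 & 0.657 & 1.888 & 2.327 & 3.177
\end{array}
\end{equation}

\subsection*{Step 1: Bounds on $Y$, $q$, and $\psi$}
Suppose that $f\in C^2([0,\pi/2])$ vanishes at both endpoints, and that on
$(0,\pi/2)$ the function $f''+4f$ is the product of a positive function and a
nonincreasing one. Then $f/\sin2\theta$ is nondecreasing. Indeed, the Wronskian
$f'\sin2\theta-2f\cos2\theta$ vanishes at both endpoints, and its derivative
$(f''+4f)\sin2\theta$ can change sign only from $+$ to $-$. So the Wronskian is
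nonnegative.

This applies to $f=-Y'$, for which
\begin{equation}
f''+4f=\sinh p\theta\,\Big[A\kappa\big(4-\kappa^2\big)
\frac{\sin\kappa\theta}{\sinh p\theta}-Bp\big(4+p^2\big)\Big].
\end{equation}
Hence $\varphi:=-Y'/(\sin\theta\cos\theta)$ increases from $m_0$ to $m_1$. In
particular, $Y$ decreases from $1$ to $0$. The function
\begin{equation}
g:=SY=\frac1{\cos^2\theta}\int_\theta^{\pi/2}\varphi(y)\sin y\cos y\,dy
\end{equation}
is a weighted mean of $\varphi/2$ over $[\theta,\pi/2]$. It is therefore
nondecreasing, with $g(0)=1$ and $\varphi/2\leq g\leq m_1/2$. Since
$q=\varphi/g$, one obtains $2m_0/m_1\leq q\leq2$. By \eqref{A.2},
\begin{equation} \lb{A.5}
S^{-1}\leq Y\leq1,\qquad 1.2\leq q\leq2,\qquad
\text{and $q\geq1.6$ in case (B).}
\end{equation}

The same observation applies to $\Phi$, because
\begin{equation}
\Phi''+4\Phi=2\gamma AB\sin\kappa\theta\cosh p\theta\,
\big[(4-2\gamma)\kappa+(4+2\gamma)p\cot\kappa\theta\tanh p\theta\big],
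\end{equation}
and $\cot\kappa\theta\tanh p\theta$ is decreasing. (For $\kappa\theta<\pi/2$ it is
the quotient of a concave and a convex function, both vanishing at $0$. For
$\pi/2<\kappa\theta<\pi$ it is negative with increasing modulus.) Thus
$\Phi\geq\psi_0\sin\theta\cos\theta$, and
\begin{equation} \lb{A.7}
\psi\geq\psi_0S/g^2\geq4\psi_0S/m_1^2\geq1.04\,S.
\end{equation}

\subsection*{Step 2: The range $T\geq1/2$}
By \eqref{2.9} and \eqref{A.7},
\begin{equation} \lb{A.8}
\beta\geq\gamma^2-1.04+0.99\,T+2.03\,T^2\geq\max\big\{(2-s)^2,\,3,\,2T^2\big\}.
\end{equation}
On the other hand, \eqref{A.5} and $s\leq q$ give
\begin{equation}
s-2\leq\rho_1\leq1.05\,T,\qquad -1.2\leq\rho_2\leq T,\qquad
-1.2\leq\rho_3\leq T.
\end{equation}
Hence $\rho_1^2$, $\rho_2^2$, and $2\rho_3^2$ are all at most $\beta$, and
\eqref{2.10} holds.

\subsection*{Step 3: The range $0<T\leq1/2$}
Here $\kappa\theta<\pi/2$, so $\cos\kappa\theta\cosh p\theta\leq1$, and \eqref{2.6}
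gives $\Phi\leq\psi_0\theta$. Also
$\theta\leq\tau(1-T/3+T^2/5)\leq\tau(1-T/5)$. With $Y\geq S^{-1}$ this yields
\begin{equation} \lb{A.10}
(1-2T)\psi\leq\psi_0(1-T/5)\,S^2(1-2T)\leq\psi_0(1-T/5)\big(1-3T^2\big).
\end{equation}
The right-hand side is at most $\psi_0\big(1-0.2\,T-2.7\,T^2\big)$. Since
$\psi_0\geq2.12$, it follows that
\begin{equation} \lb{A.11}
\beta\geq(m_0-s)^2+0.37\,T+5.6\,T^2.
\end{equation}

\emph{The bound for $\rho_1$.} From
$\sinh p\theta\geq p\kappa^{-1}\sin\kappa\theta$ and $\kappa>3/2$ one infers
$-Y'\leq m_0\kappa^{-1}\sin\kappa\theta\leq\frac23m_0\sin(3\theta/2)$. Hence,
\begin{align}
q\leq\frac{-Y'}{\sin\theta\cos\theta}
&\leq m_0\,\frac{2+\sec\theta}{3}\,\sec\frac\theta2 \no\\
&\leq m_0\Big(1+\frac T6\Big)\Big(1+\frac T8\Big)\leq m_0(1+0.303\,T).
\end{align}
Therefore $-\rho_1=qS-s-\frac94T\leq m_0-s+\delta$, where
\begin{equation}
\delta:=\begin{cases}0.02\,T+0.53\,T^2&\text{in case (P)},\\
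0.22\,T+0.58\,T^2&\text{in case (B)}.\end{cases}
\end{equation}
In the other direction, $\rho_1\leq s+\frac98-\frac32q\leq0.03<m_0-s$ by
\eqref{A.5}. Consequently,
\begin{equation}
\rho_1^2-(m_0-s)^2\leq2(m_0-s)\delta+\delta^2\leq
\begin{cases}0.07\,T+1.93\,T^2&\text{in case (P)},\\
0.27\,T+0.96\,T^2&\text{in case (B)},\end{cases}
\end{equation}
and $\rho_1^2\leq\beta$ by \eqref{A.11}.

\emph{The bound for $\rho_2$.} One has $|\rho_2|\leq1.5$ in case (P) and
$|\rho_2|\leq0.21$ in case (B). In both cases $|\rho_2|<m_0-s$, so
$\rho_2^2\leq\beta$.

\emph{The bound for $\rho_3$.} In case (B), $|\rho_3|\leq0.3$, and thus
$2\rho_3^2\leq0.18<(m_0-s)^2\leq\beta$. In case (P), $-1.5+0.6\,T\leq\rho_3<0$, so
that
\begin{equation} \lb{A.15}
2\rho_3^2\leq4.5-3.6\,T+0.72\,T^2.
\end{equation}
Moreover, in this case $Z(0)=-m_0$, $Z'(0)=0$, and $Z''=\gamma^2Y\leq\gamma^2$.
Hence $Z\leq-m_0+2.57\,T<0$. Since $0<Y\leq1$,
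\begin{equation} \lb{A.16}
\rho_0^2\geq(m_0-2.57\,T)^2\geq3-8.93\,T+6.6\,T^2.
\end{equation}
Combining \eqref{A.11}, \eqref{A.15}, and \eqref{A.16}, one arrives at
\begin{equation}
\rho_0^2+\beta-2\rho_3^2\geq1.5-4.96\,T+11.4\,T^2>0,
\end{equation}
the quadratic having negative discriminant. This proves Lemma \ref{l2.5}.
\hfill $\square$

\end{document}
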